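# The diameter of random sections is governed by discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendelson bounded the diameter of the section of a convex body by the kernel of a random matrix whose i.i.d. rows satisfy a small-ball condition. His bound and its later refinements use the *average* over signs of the norm of a signed sum of rows. We show that the average can be replaced by the *minimum* over signs, taken on a proportional subsample, and that a small fraction of these rows may also be discarded. The resulting bound holds with the optimal exponential probability, and we prove a converse. For log-concave rows in $\mathbb R^n$ we obtain the Gaussian low-$M^*$ estimate in every codimension $k\ge\log n$, and the sharp loss for smaller $k$.

## 1. Introduction

Throughout, $T\subset\mathbb R^n$ is an origin-symmetric convex body, $|\cdot|$ is the Euclidean norm and $|\cdot|_1$ is the $\ell_1$ norm. With $G$ a standard Gaussian vector, put
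$$\|v\|=\|v\|_{T^\circ}=\sup_{x\in T}\langle v,x\rangle,\quad \operatorname{rad}T=\sup_{x\in T}|x|,\quad T_r=T\cap rB_2^n,\quad w(T)=\mathbb E\|G\|_{T^\circ}.$$
Let $X_1,X_2,\dots$ be independent copies of a random vector $X$, and let $\varepsilon_i$ be independent random signs. If $\Gamma$ has rows $X_1,\dots,X_k$, set
$$R_k=\operatorname{rad}(T\cap\ker\Gamma)=\tfrac12\operatorname{diam}(T\cap\ker\Gamma).$$
We say that $X$ satisfies $\mathrm{SB}(\lambda,\beta)$ if
$$\mathbb P(|\langle X,x\rangle|\ge\lambda|x|)\ge\beta\qquad\text{for all }x\in\mathbb R^n.$$
Isotropic means centered with identity covariance.

### 1.1 Previous results

For Gaussian rows, the low-$M^*$ estimate of Milman, in the sharp form of Pajor and Tomczak-Jaegermann [PT], gives $R_k\lesssim w(T)/\sqrt k$. See [GLTV, Mou] for recent work on this rotation-invariant case.

For symmetric isotropic $X$ satisfying $\mathrm{SB}(\lambda,0.99)$, Mendelson [M1] proved that with probability at least $3/4$,
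$$R_k\le C(\lambda)\max\Big\{\frac{w(T)}{\sqrt k},\ \frac1k\,\mathbb E\Big\|\sum_{i\le k}X_i\Big\|\Big\}.\tag{1}$$
The best general bound known to me comes from the small-ball method of Koltchinskii and Mendelson [KM, M2]; see also Tropp [Tr, Proposition 5.1]. Under $\mathrm{SB}(\lambda,\beta)$ alone,
$$\mathbb E\Big\|\sum_{i\le k}\varepsilon_iX_i\Big\|_{T_r^\circ}\le c\beta\lambda rk\quad\Longrightarrow\quad\mathbb P(R_k>r)\le e^{-c\beta^2k}.\tag{2}$$
For heavy-tailed rows, the Rademacher average in this method cannot in general be replaced by a Gaussian width; see [LM, Z].

For isotropic log-concave vectors, the inequality of Eldan and Lehec [EL] and the recent dimension-free third-moment bound give $\mathbb E\|X\|\lesssim\sqrt{\log n}\,w(T)$; see [Biz, Theorem 1.2]. Applied to normalized sums and inserted into (2), this yields
$$R_k\lesssim\sqrt{\log n}\;\frac{w(T)}{\sqrt k}.\tag{3}$$

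### 1.2 New results

For $v_1,\dots,v_m\in\mathbb R^n$ and $0\le\delta<1$, define
$$\operatorname{disc}_\delta(v_1,\dots,v_m)=\min\Big\{\frac1m\Big\|\sum_{i\le m}a_iv_i\Big\|:\ a\in[-1,1]^m,\ |a|_1\ge(1-\delta)m\Big\}.$$
This is nonincreasing in $\delta$. For $\delta=0$ it equals $\min_{\varepsilon\in\{\pm1\}^m}\frac1m\|\sum\varepsilon_iv_i\|$. Write
$$h(\gamma,\beta)=\gamma\log\frac\gamma\beta+(1-\gamma)\log\frac{1-\gamma}{1-\beta}.$$

**Theorem 1.** *Let $0\le\gamma<\beta<1$ and $0<L<h(\gamma,\beta)$. There are $\delta\in(0,1)$ and $C\ge1$, depending only on $\beta,\gamma,L$, with the following property. Suppose that $X$ satisfies $\mathrm{SB}(\lambda,\beta)$, that $1\le m\le\delta k$, that $\theta>0$, and that*
$$\mathbb P\big(\operatorname{disc}_\delta(X_1,\dots,X_m)\le\theta\big)\ge3e^{-\delta m}.\tag{4}$$
*Then with probability at least $1-e^{-Lk}$, every $x\in T$ with $|x|\ge C\theta/\lambda$ satisfies*
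$$\#\{i\le k:\ |\langle X_i,x\rangle|\ge\lambda|x|/2\}>\gamma k.$$
*In particular, $R_k\le C\theta/\lambda$ on this event.*

No symmetry, isotropy or moment assumption is made. One good choice of signs suffices, and it need exist only with exponentially small probability.

The exponent $L$ cannot exceed $h(\gamma,\beta)$. Indeed, take $n=1$ and $T=[-1,1]$, and let $X=1$ with probability $\beta$ and $X=0$ otherwise. The discrepancy is at most $1/m$, and the conclusion fails with the binomial probability $e^{-(h(\gamma,\beta)+o(1))k}$.

The next theorem shows that discrepancy is also necessary.

**Theorem 2.** *For every $\delta\in(0,1)$ there are $A\in\mathbb N$ and $L,c>0$, depending only on $\delta$, with the following property. Suppose that $\mathbb E\langle X,x\rangle^2\le|x|^2$ for all $x$, and that*
$$\mathbb P\big(\operatorname{disc}_\delta(X_1,\dots,X_{Ak})>\theta\big)\ge\tfrac12 .$$
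*Then $\mathbb P\big(R_k\ge c\min\{\theta,\operatorname{rad}T\}\big)>e^{-Lk}$.*

To compare the two theorems, let $D(m,\delta)$ be the smallest median of $\operatorname{disc}_\delta(X_1,\dots,X_m)$, and let
$$R_k(L)=\inf\{r>0:\mathbb P(R_k>r)\le e^{-Lk}\}.$$
Suppose that $X$ is isotropic and that $\mathbb P(|\langle X,x\rangle|<t|x|)\le\omega(t)$ for all $x$, where $\omega(t)\to0$ as $t\to0$. Then:

- For every $L$ there are $\delta,C$ such that $R_k(L)\le C\,D(\lfloor\delta k\rfloor,\delta)$ for all $k\ge C$.
- For every $\delta$ there are $A,L,c$ such that $R_k(L)\ge c\min\{D(Ak,\delta),\operatorname{rad}T\}$ for all $k$.

The constants depend on $X$ only through $\omega$, and not on $n$ or $T$. In this sense discrepancy characterizes the diameter at exponential confidence, for every body and every such ensemble. No matching lower bound for the median of $R_k$ is claimed.

Theorem 1 contains (1) and (2), with a worse dependence of the constants on $\beta$.

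**Corollary 3.** *Let $X$ satisfy $\mathrm{SB}(\lambda,\beta)$ with $\beta<1$, and let $0<L<\log\frac1{1-\beta}$. There are $c,C>0$, depending only on $\beta,L$, such that:*

*(a) If $\mathbb E\|\sum_{i\le k}\varepsilon_iX_i\|_{T_r^\circ}\le c\lambda rk$, then $\mathbb P(R_k>r)\le e^{-Lk}$.*

*(b) If $X$ is isotropic and $T=B_1^n$, then $\mathbb P\big(R_k>C\sqrt n/(\lambda k)\big)\le e^{-Lk}$.*

In particular, (1) holds without its Gaussian term and with probability $1-99^{-k}$. Section 6 gives an ensemble satisfying Mendelson's hypotheses for which (1) and (2) are trivial, while (b) gives $R_k\lesssim k^{-1/4}$.

Our last result removes the logarithm from (3). Let $C_P(X)$ be the Poincaré constant of $X$, that is, the best constant in $\operatorname{Var}f(X)\le C_P\,\mathbb E|\nabla f(X)|^2$.

**Theorem 4.** *(a) If $X_1,\dots,X_k$ are independent centered log-concave vectors in $\mathbb R^n$, not necessarily identically distributed, with $C_P(X_i)\le P$, then*
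$$\mathbb E\Big\|\sum_{i\le k}X_i\Big\|_{T^\circ}\le5\sqrt{P(k+\log n)}\;w(T).$$

*(b) If $X$ is isotropic and log-concave and $L>0$, then*
$$w(T_r)\le\frac{c(L)\,rk}{\sqrt{C_P(X)(k+\log n)}}\quad\Longrightarrow\quad\mathbb P(R_k>r)\le e^{-Lk}.$$

*(c) Let $X$ have independent symmetric exponential coordinates of variance one. For all $1\le k<n$ there is a body $T$ such that, with probability at least $1/2$,*
$$R_k\ge c\min\Big\{1,\frac{\sqrt{k+\log n}}k\Big\}\,w(T),$$
*where $c>0$ is absolute.*

The Kannan–Lovász–Simonovits conjecture states that $C_P(X)$ is bounded by an absolute constant for isotropic log-concave $X$. It is proved in the recent preprints [BKL, Theorem 1.1] and [BK]. With this input, which is used only here, every isotropic log-concave ensemble satisfies
$$R_k\le C(L)\min\Big\{1,\frac{\sqrt{k+\log n}}k\Big\}\,w(T)$$
with probability at least $1-e^{-Lk}$. The first term in the minimum comes from $\operatorname{rad}T\le\sqrt{\pi/2}\,w(T)$. This is the Gaussian estimate when $k\ge\log n$, and by (c) it is sharp for all $k<n$.

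## 2. Tools

Call a family $(v_i)_{i\in S}$ **$s$-independent** if
$$\Big\|\sum_{i\in S}b_iv_i\Big\|\ge s|b|_1\qquad\text{for all }b\in\mathbb R^S.$$
By comparing support functions, this is equivalent to
$$\{(\langle v_i,x\rangle)_{i\in S}:x\in T\}\supset[-s,s]^S.\tag{5}$$
Let $V_s(v_1,\dots,v_N)$ be the largest size of an $s$-independent subfamily. The link between $\ell_1$ estimates and shattering used below is classical; see [MV].

**Entropy.** A set $S\subset[N]$ is $\tau$-shattered by $F\subset[-1,1]^N$ if there is $y\in\mathbb R^S$ such that, for each $\varepsilon\in\{\pm1\}^S$, some $f\in F$ has $\varepsilon_i(f_i-y_i)\ge\tau$ for all $i\in S$. Let $\operatorname{vc}(F,\tau)$ be the largest size of such a set.

Mendelson and Vershynin [MV, Theorem 1] proved the following, with absolute constants $K,\kappa>0$. For $0<t<1$, the set $F$ has a $t$-net, in the norm $N^{-1/2}|\cdot|$, of size at most $(2/t)^{K\operatorname{vc}(F,\kappa t)}$. We may assume that $\kappa\le1$ and that the net lies in $[-1,1]^N$.

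Let $\chi(z)=\max\{-1,\min\{z,1\}\}$.

**Lemma 5.** *For $u>0$ and $0<t<1$, the set $\{(\chi(\langle v_i,x\rangle/u))_{i\le N}:x\in T\}$ has a $t$-net in $[-1,1]^N$ of size at most $(2/t)^{KV_{\kappa tu}(v_1,\dots,v_N)}$.*

*Proof.* Suppose $S$ is $\tau$-shattered, and let $x_\varepsilon\in T$ realize the pattern $\varepsilon$. Since $\chi$ is nondecreasing and $1$-Lipschitz, the point $x=(x_\varepsilon-x_{-\varepsilon})/2\in T$ satisfies $\varepsilon_i\langle v_i,x\rangle\ge\tau u$ on $S$. Taking $\varepsilon_i=\operatorname{sign}b_i$ shows that $(v_i)_{i\in S}$ is $\tau u$-independent. Now apply [MV]. ∎

**Concentration.** Let $V=V_s(X_1,\dots,X_N)$, and let $V^{(i)}$ be the same quantity with $X_i$ deleted. Subfamilies of $s$-independent families are $s$-independent. Hence
$$0\le V-V^{(i)}\le1,\qquad \sum_i(V-V^{(i)})\le V.$$
The inequality of Boucheron, Lugosi and Massart for such self-bounding functions [BLM, Theorem 6.12] says that
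$$\mathbb Ez^V\le\exp\big((z-1)\mathbb EV\big)\qquad\text{for all }z>0.\tag{6}$$

We also use Hoeffding's theorem [H] that the binomial Chernoff bounds hold for sampling without replacement.

## 3. An independent subfamily obstructs balancing

Discrepancy is not monotone under passing to subfamilies. A signed sum over an independent subfamily is large, but the other vectors might cancel it. The key lemma says that in a random subsample they almost never can.

**Lemma 6.** *There is an absolute constant $C_0\ge64$ with the following property. Let $0<\alpha\le1$ and $m\ge1$. Suppose that $v_1,\dots,v_N$ has an $s$-independent subfamily indexed by $S$, with $|S|\ge\max\{\alpha N,C_0m\}$. If $I$ is a uniformly random $m$-subset of $[N]$, then*
$$\mathbb P\big(\operatorname{disc}_{\alpha/64}((v_i)_{i\in I})\le\alpha s/64\big)\le2e^{-\alpha m/8}.$$

*Proof.* By scaling, assume $s=1$. Put $\eta=1/32$, and write $Uz=\sum_{i\in S}z_iv_i$ for $z\in\mathbb R^S$.

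Let $l=|I\cap S|$. Chernoff's bound gives $\mathbb P(l<\alpha m/2)\le e^{-\alpha m/8}$. Condition on $I\setminus S$, which determines $l$, and assume $l\ge\alpha m/2$. Then $I\cap S$ is a uniform $l$-subset of $S$, and
$$W=\operatorname{span}\{v_i:i\in I\setminus S\}$$
is a fixed subspace of dimension at most $m$.

Call an $l$-subset $J\subset S$ *good* if it supports a vector $b\in[-1,1]^S$ with
$$\sum_{i\in J}(1-|b_i|)\le\eta l,\qquad\operatorname{dist}_{\|\cdot\|}(Ub,W)\le\eta l.\tag{7}$$
If the event in the lemma occurs, then $I\cap S$ is good: restrict the minimizing coefficients to $I\cap S$ and use $\alpha m/64\le\eta l$. It therefore suffices to show that the proportion $q$ of good sets is at most $e^{-l}$.

A union bound over a net in $W$ costs $e^{O(m)}$, which is too much for one set of size $l$. We will therefore add several independent good sets. Put $M=\lceil m/l\rceil$ and $p=Ml$, so that $m\le p\le2m$.

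*Step 1: a small net.* We claim that
$$\mathcal C=\{z\in\mathbb R^S:\ |z|_1\le p,\ \operatorname{dist}_{\|\cdot\|}(Uz,W)\le\eta p\}$$
has a $3\eta p$-net $\mathcal N\subset\mathcal C$ in $\ell_1$ with $|\mathcal N|\le67^m$.

Define a norm on $\mathbb R^n$ by
$$\|v\|_*=\inf_{z\in\mathbb R^S}\big(|z|_1+\|v-Uz\|\big).$$
Then $\|v\|_*\le\|v\|$, and $1$-independence gives $\|Uz\|_*=|z|_1$. For each $z\in\mathcal C$ choose $\pi(z)\in W$ with $\|Uz-\pi(z)\|\le\eta p$. Then $\|\pi(z)\|_*\le(1+\eta)p$, and
$$|z-z'|_1>3\eta p\quad\Longrightarrow\quad\|\pi(z)-\pi(z')\|_*>\eta p.$$
By volume comparison in $W$, a subset of $\mathcal C$ with mutual distances greater than $3\eta p$ has at most $(1+2(1+\eta)/\eta)^m=67^m$ points. A maximal such subset is the required net.

*Step 2: counting.* Draw independent uniform $l$-subsets $J_1,\dots,J_M$ of $S$, one element at a time, obtaining a list $i_1,\dots,i_p$.

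For $y\in\mathcal N$, let $B_y=\{i:|y_i|>1/4\}$, so that $|B_y|\le4p$. Call a position $t$ *exceptional for $y$* if $i_t\in B_y\cup\{i_1,\dots,i_{t-1}\}$. Given the past, this has probability at most
$$\frac{5p}{|S|-l}\le\frac{20}{C_0}.$$

Suppose all the $J_j$ are good, with vectors $b^j$ as in (7). Then $z=\sum_jb^j$ lies in $\mathcal C$, so $|z-y|_1\le3\eta p$ for some $y\in\mathcal N$. Let $E$ be the number of positions exceptional for this $y$. Every position $t$ is of at least one of three kinds.

1. Its coefficient $b^j_{i_t}$ has modulus less than $1/2$. By (7), there are at most $2\eta p$ such positions.
2. The index $i_t$ lies in $B_y$ or appears more than once in the list. There are at most $2E$ such positions, since a non-exceptional one is the first occurrence of an index whose second occurrence is exceptional.
3. The index $i_t$ appears exactly once and $|z_{i_t}-y_{i_t}|\ge1/4$. There are at most $12\eta p$ such positions.

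Thus $p\le14\eta p+2E$, which gives $E\ge p/4$. A union bound over $y$ and over the set of exceptional positions yields
$$q^M\le67^m\,2^p\,(20/C_0)^{p/4}\le e^{-p}$$
for $C_0=20(134e)^4$. Hence $q\le e^{-l}$. ∎

## 4. Proof of Theorem 1

**Constants.** Choose $\tau>0$ such that
$$\gamma+\tau<\beta-\tau,\qquad h(\gamma+\tau,\beta-\tau)\ge L+2\tau.$$
Choose an integer $A$ with $2/\sqrt A\le\tau/2$, and then $t\in(0,1)$ with $16t^2A\le\tau/2$. Set
$$\Lambda=(2/t)^K,\qquad\alpha=\frac{\tau}{4A\Lambda},\qquad\delta=\frac\alpha{C_0},\qquad C=\frac{64}{\kappa t\alpha}.$$
Put $N=Ak$, $u=C\theta$, $s=\kappa tu=64\theta/\alpha$ and $V=V_s(X_1,\dots,X_N)$.

**Step 1: $V$ is small.** A uniformly random $m$-subset of $X_1,\dots,X_N$ is an i.i.d. sample. Also $\alpha N\ge C_0m$ and $\delta\le\alpha/64$. Hence (4) and Lemma 6 give
$$3e^{-\delta m}\le\mathbb P(V<\alpha N)+2e^{-\alpha m/8}.$$
It follows that $\mathbb P(V<\alpha N)\ge e^{-\delta m}\ge e^{-\alpha N}$. By (6) with $z=1/e$,
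$$e^{-2\alpha N}\le\mathbb Ee^{-V}\le e^{-\mathbb EV/2},$$
so $\mathbb EV\le4\alpha N$. By (6) with $z=\Lambda$,
$$\mathbb E\Lambda^V\le e^{4\alpha\Lambda N}=e^{\tau k}.\tag{8}$$

**Step 2: a ghost sample.** We use the double-sampling argument of Vapnik and Chervonenkis. Let $\mathcal B$ be the event that the conclusion fails. On $\mathcal B$, after rescaling, there is $x\in T$ with $|x|=u/\lambda$ and
$$\#\{i\le k:|\langle X_i,x\rangle|\ge u/2\}\le\gamma k.\tag{9}$$
Condition on $X_1,\dots,X_k$ and fix such an $x$. By the small-ball condition and Chebyshev's inequality, with probability at least $1/2$ there are at least $\beta(N-k)-\sqrt N$ indices $k<i\le N$ with $|\langle X_i,x\rangle|\ge u$. By the choice of $A$, this implies
$$\#\{i\le N:|\langle X_i,x\rangle|\ge u\}\ge(\beta-\tau/2)N.\tag{10}$$
Thus $\mathbb P(\mathcal B)\le2\mathbb P(\mathcal B')$, where $\mathcal B'$ is the event that some $x\in T$ satisfies both (9) and (10).

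**Step 3: a union bound.** By exchangeability, $\mathbb P(\mathcal B')$ is unchanged if the index set $[k]$ in (9) is replaced by an independent uniform $k$-subset $I$ of $[N]$. Condition on $X_1,\dots,X_N$ and take the net from Lemma 5. It has at most $\Lambda^V$ points.

Let $x$ satisfy (9) and (10). Put $f_i=\chi(\langle X_i,x\rangle/u)$, and let $g$ be a net point within distance $t$ of $f$. At most $16t^2N\le\tau k/2$ indices have $|f_i-g_i|\ge1/4$. Therefore $H_g=\{i:|g_i|\ge3/4\}$ satisfies
$$|H_g|\ge(\beta-\tau)N,\qquad|H_g\cap I|\le(\gamma+\tau)k.$$
For fixed $g$, these two inequalities hold with probability at most $e^{-kh(\gamma+\tau,\beta-\tau)}$, by Hoeffding's bound. Using (8),
$$\mathbb P(\mathcal B)\le2e^{-(L+2\tau)k}\,\mathbb E\Lambda^V\le2e^{-(L+\tau)k}.$$
Finally, (4) forces $\delta m\ge\log3$. So $\tau k\ge\log3$, and $\mathbb P(\mathcal B)\le e^{-Lk}$. ∎

## 5. The converse

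**Lemma 7.** *Let $u>0$. Suppose that for some $\varepsilon\in\{\pm1\}^m$,*
$$\min_{x\in T}\sum_{i\le m}\big|1-\varepsilon_i\langle v_i,x\rangle/u\big|\ge(1-\delta)m.$$
*Then $\operatorname{disc}_\delta(v_1,\dots,v_m)\le\delta u$.*

*Proof.* By the minimax theorem, the minimum equals
$$\max_{a\in[-1,1]^m}\Big(\sum_ia_i\varepsilon_i-\frac1u\Big\|\sum_ia_iv_i\Big\|\Big).$$
A maximizer has $|a|_1\ge(1-\delta)m$ and $\|\sum a_iv_i\|\le\delta um$. ∎

**Lemma 8.** *For $\delta\in(0,1)$ there is $\alpha=\alpha(\delta)\in(0,1]$ such that*
$$\operatorname{disc}_\delta(v_1,\dots,v_m)>\theta>0\quad\Longrightarrow\quad V_{\alpha\theta}(v_1,\dots,v_m)\ge\alpha m.$$

*Proof.* We have $|1-\varepsilon_iz|\ge1-\varepsilon_i\chi(z)$ for all real $z$. So by Lemma 7 with $u=\theta$, for every $\varepsilon\in\{\pm1\}^m$ there is $x\in T$ with
$$\sum_i\varepsilon_i\chi(\langle v_i,x\rangle/\theta)>\delta m.$$
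Take the net of Lemma 5 with $t=\delta/2$. By Cauchy–Schwarz, every $\varepsilon$ has $\langle\varepsilon,g\rangle>\delta m/2$ for some net point $g$. For a fixed $g\in[-1,1]^m$, the proportion of such $\varepsilon$ is at most $e^{-\delta^2m/8}$. Hence
$$(4/\delta)^{KV_{\kappa\delta\theta/2}}\ge e^{\delta^2m/8}.$$
Take $\alpha=\min\{\kappa\delta/2,\ \delta^2/(8K\log(4/\delta))\}$. ∎

**Proof of Theorem 2.** We may assume $\theta>0$. Take $\alpha$ from Lemma 8, and put
$$A=\lceil24/\alpha\rceil,\qquad m=Ak,\qquad s=\alpha\theta,\qquad r_0=\min\{\operatorname{rad}T,\ s\sqrt\alpha/2\}.$$
Fix $x_0\in T$ with $|x_0|=r_0$. Then $\mathbb P(|\langle X,x_0\rangle|>s)\le\alpha/4$. By Chernoff's bound, the probability that more than $\alpha m/2$ indices $i\le m$ have $|\langle X_i,x_0\rangle|>s$ is at most $e^{-\alpha m/12}<1/4$.

Combine this with the hypothesis and Lemma 8. With probability at least $1/4$, there is an $s$-independent subfamily of size at least $\alpha m/2\ge2k$ on which $|\langle X_i,x_0\rangle|\le s$. Choose disjoint $k$-subsets $I_1,I_2$ of its index set. By (5), there is $y\in T$ with
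$$\langle X_i,y\rangle=\langle X_i,x_0\rangle\quad(i\in I_1),\qquad\langle X_i,y\rangle=0\quad(i\in I_2).$$
The point $(x_0-y)/2\in T$ is annihilated by the rows in $I_1$, and $y/2\in T$ is annihilated by the rows in $I_2$. Their sum is $x_0/2$, so one of them has length at least $r_0/4$.

A union bound over $k$-subsets now gives
$$\binom{Ak}k\,\mathbb P(R_k\ge r_0/4)\ge\frac14.$$
The theorem follows with $L=\log(5eA)$ and $c=\alpha^{3/2}/8$. ∎

## 6. Proof of Corollary 3, and an example

Take $\delta$ and $C$ from Theorem 1 with $\gamma=0$, and put $m=\lfloor\delta k\rfloor$. Choose $k_0=k_0(\delta)$ such that $m\ge\delta k/2$ and $3e^{-\delta m}\le1/2$ for all $k\ge k_0$.

**Part (a).** If $T$ contains a vector $x$ of length $r$, the expectation in the hypothesis is at least $\mathbb E|\langle X,x\rangle|\ge\beta\lambda r$. For $k<k_0$ and $c<\beta/k_0$ this is impossible, so $R_k<r$ surely.

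Now let $k\ge k_0$. Put $\rho=r/C$ and $u=\lambda\rho/2$, and define
$$z_i(x)=\varepsilon_i\langle X_i,x\rangle/u,\qquad \psi(z)=\min\{(z-1)_+,1\}.$$
Consider the nonnegative random variable
$$Z=\sup_{x\in T_\rho}\sum_{i\le m}z_i(x)+2\sup_{x\in T_\rho}\sum_{i\le m}\big(\mathbb E\psi(z_i(x))-\psi(z_i(x))\big).$$
Symmetrization and contraction, followed by $m\le k$ and $T_\rho\subset T_r$, give
$$\mathbb EZ\le\frac5u\,\mathbb E\Big\|\sum_{i\le m}\varepsilon_iX_i\Big\|_{T_\rho^\circ}\le10cCk\le\frac{20cC}\delta\,m.$$
For small $c$, Markov's inequality gives $Z<\min\{\delta,\beta\}m$ with probability at least $1/2$. We work on this event.

Let $\Phi(x)=\sum_{i\le m}|1-z_i(x)|$. Since $|1-z|\ge1-z+2\psi(z)$,
$$\Phi(x)\ge m-Z+2m\,\mathbb E\psi(z_1(x))\qquad(x\in T_\rho).$$
In particular $\Phi\ge(1-\delta)m$ on $T_\rho$. If $x\in T$ and $|x|=\rho$, then $z_1(x)\ge2$ with probability at least $\beta/2$, so $\Phi(x)>m=\Phi(0)$. By convexity, $\Phi>m$ on $T\setminus T_\rho$.

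Lemma 7 now gives $\operatorname{disc}_\delta(X_1,\dots,X_m)\le\lambda\rho$. Apply Theorem 1 with $\theta=\lambda\rho$.

**Part (b).** Isotropy gives $\lambda\le\beta^{-1/2}$, so the case $k<k_0$ follows from $\operatorname{rad}B_1^n=1$. For $k\ge k_0$ we need a partial-colouring bound of the type due to Spencer and Gluskin. We include a proof using Gluskin's Gaussian-measure idea.

With probability at least $1/2$ we have $\sum_{i\le m}|X_i|^2\le2nm$. On this event, suppose that $\operatorname{disc}_\delta>\theta$. Lemma 8 gives an $\alpha\theta$-independent subfamily indexed by $S$, with $d=|S|\ge\alpha m$. The vectors $u_j=(X_i(j))_{i\in S}$, $j\le n$, satisfy $\sum_j|u_j|^2\le2nd/\alpha$.

Let $g$ be standard Gaussian in $\mathbb R^S$. For an absolute constant $C_1$ we have $\mathbb P(|g_i|\le y)\ge e^{-C_1/y^2}$ for all $y>0$. Šidák's inequality therefore gives
$$\mathbb P_g\Big(\max_j|\langle u_j,g\rangle|\le\sqrt n\Big)\ge\prod_j\mathbb P_g\big(|\langle u_j,g\rangle|\le\sqrt n\big)\ge e^{-2C_1d/\alpha}.$$
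On the other hand,
$$\mathbb P_g(|g|_1\le c_1d)\le(2\pi)^{-d/2}\frac{(2c_1d)^d}{d!}\le(ec_1)^d.$$
So for a small $c_1=c_1(\alpha)$, some $g$ has $|g|_1>c_1d$ and $\|\sum_{i\in S}g_iX_i\|_\infty\le\sqrt n$. The $\alpha\theta$-independence forces $\theta\le\sqrt n/(c_1\alpha^2m)$.

Thus $\operatorname{disc}_\delta\le\sqrt n/(c_1\alpha^2m)$ with probability at least $1/2$, and Theorem 1 applies. ∎

**Example.** Let $n=\lceil k^{3/2}\rceil$, $p=k^{-3/4}$ and $T=B_1^n$. Put
$$X=\tfrac1{\sqrt2}\big(G+\xi\sqrt{n/p}\;e_J\big).$$
Here $G,\xi,J$ are independent, $J$ is uniform on $[n]$, and $\xi\in\{0,\pm1\}$ is symmetric with $\mathbb P(\xi\ne0)=p$. This vector is symmetric and isotropic, and it satisfies $\mathrm{SB}(1/200,0.99)$.

As $k\to\infty$, with probability tending to one some coordinate receives exactly one spike among the $k$ rows. Hence, with probability tending to one,
$$\Big\|\sum_{i\le k}\varepsilon_iX_i\Big\|_{T_r^\circ}\ge r\Big\|\sum_{i\le k}\varepsilon_iX_i\Big\|_\infty\ge\tfrac12rk^{9/8}\qquad\text{for all }r\le1.$$
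So (1), (2) and the in-probability variant stated in [M1, §3] give nothing beyond $R_k\le1$. Corollary 3(b) gives $R_k\lesssim k^{-1/4}$ with probability at least $1-99^{-k}$.

For a particular ensemble one can try to repair (2) by truncating the rows. Theorem 2 limits every such refinement: a nontrivial bound valid at sufficiently high exponential confidence also bounds the discrepancy.

## 7. Log-concave rows

We represent the sum of the rows by a martingale and bound its quadratic variation. The comparison of such a martingale with a Gaussian vector is Maurey's argument, used in this context by Eldan and Lehec [EL]. Martingale embeddings were applied to sums by Eldan, Mikulincer and Zhai [EMZ]. The sharp quantity $k+\log n$ comes from the following matrix inequality.

**Lemma 9.** *Let $Q_0,\dots,Q_{H-1}$ be symmetric matrices with $0\preceq Q_j\preceq I$, and put $S=I+\sum_je^jQ_j$. Then*
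$$\sum_jQ_j\preceq4I+2\log S.$$

*Proof.* We use the fact that, for $Q\succeq0$ and $B\succ0$, the relation $Q\preceq B^{-1}$ is equivalent to $Q^{1/2}BQ^{1/2}\preceq I$. From $Q_j\preceq I$ and $Q_j\preceq e^{-j}S$ we get
$$Q_j^{1/2}(I+e^jS^{-1})Q_j^{1/2}\preceq2I.$$
Hence $Q_j\preceq2S(S+e^jI)^{-1}$. These upper bounds are all functions of the one matrix $S\succeq I$, and for real $s\ge1$,
$$\sum_{j\ge0}\frac{2s}{s+e^j}\le2+\int_0^\infty\frac{2s}{s+e^t}\,dt=2+2\log(1+s)\le4+2\log s.\qquad∎$$

**Proof of Theorem 4(a).** By scaling, assume $P=1$. We may replace $X_i$ by $(X_i+\sqrt\eta\,G_i)/\sqrt{1+\eta}$, with independent Gaussian vectors $G_i$, and let $\eta\to0$ at the end. This preserves log-concavity and the bound $C_P\le1$. So we may assume that each $X_i$ has density $e^{-\Psi_i}$, with $\Psi_i$ smooth, convex and of bounded Hessian.

*Step 1: one vector.* Drop the index $i$. Consider the stationary Langevin diffusion
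$$dY_t=-\nabla\Psi(Y_t)\,dt+\sqrt2\,dB_t,\qquad Y_0\sim e^{-\Psi},$$
and put $\varphi_t(y)=\mathbb E[Y_t\mid Y_0=y]$. We use three standard facts; see [BGL].

- The map $\varphi_t(y)$ is smooth for $t>0$ and solves the backward Kolmogorov equation.
- Each $\varphi_t$ is $1$-Lipschitz. Indeed, by convexity of $\Psi$, the distance between two solutions driven by the same Brownian motion does not increase.
- By the Poincaré inequality, $\mathbb E\langle\varphi_t(Y_0),x\rangle^2\le e^{-2t}\,\mathbb E\langle Y_0,x\rangle^2\le e^{-2t}|x|^2$.

Fix an integer $H\ge1$. By Itô's formula, for $0\le s\le H$,
$$M_s:=\varphi_{H-s}(Y_s)-\varphi_H(Y_0)=\sqrt2\int_0^sD\varphi_{H-t}(Y_t)\,dB_t.$$
Thus $M_H=Y_H-\varphi_H(Y_0)$ and $\mathbb E|M_H|^2\le\mathbb E|Y_H|^2\le n$. The matrix quadratic variation is
$$[M]_H=2\sum_{j=0}^{H-1}Q_j,\qquad Q_j=\int_j^{j+1}\big(D\varphi_t\,D\varphi_t^{\mathsf T}\big)(Y_{H-t})\,dt.$$
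The Lipschitz bound gives $0\preceq Q_j\preceq I$. By Itô's isometry and stationarity,
$$2\,\mathbb E\langle Q_jx,x\rangle=\mathbb E\langle\varphi_j(Y_0),x\rangle^2-\mathbb E\langle\varphi_{j+1}(Y_0),x\rangle^2\le e^{-2j}|x|^2.$$
Lemma 9 therefore supplies a random matrix $S\succeq I$ with
$$[M]_H\preceq8I+4\log S,\qquad\mathbb ES\preceq\Big(1+\frac12\sum_{j\ge0}e^{-j}\Big)I\preceq2I.$$

*Step 2: the sum.* Perform this construction independently for each $i$, and now write $M=\sum_iM^i$. Then
$$[M]_H\preceq8kI+4\sum_i\log S_i.$$
Following Ahlswede and Winter, apply the Golden–Thompson inequality $\operatorname{Tr}e^{A+B}\le\operatorname{Tr}(e^Ae^B)$ and independence $k$ times. This gives
$$\mathbb E\operatorname{Tr}\exp\Big(\sum_i\log S_i\Big)\le2^kn.$$
By Markov's inequality, $\lambda_{\max}(\sum_i\log S_i)\le k+2\log n$ with probability at least $1-1/n$. On that event,
$$[M]_H\preceq\sigma^2I,\qquad\text{where }\sigma^2=12k+8\log n.$$
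Let $\tau=H\wedge\inf\{s:\lambda_{\max}([M]_s)>\sigma^2\}$. Then $[M]_\tau\preceq\sigma^2I$ and $\mathbb P(\tau<H)\le1/n$.

*Step 3: Gaussian comparison.* With an independent standard Gaussian vector $G$, put
$$Z_\pm=M_\tau\pm(\sigma^2I-[M]_\tau)^{1/2}G.$$
The process $\exp\big(\mathrm i\langle x,M_s\rangle+\frac12\langle[M]_sx,x\rangle\big)$, stopped at $\tau$, is a bounded martingale. Hence $\mathbb Ee^{\mathrm i\langle x,Z_\pm\rangle}=e^{-\sigma^2|x|^2/2}$, so both $Z_+$ and $Z_-$ have the law of $\sigma G$. Since $M_\tau=(Z_++Z_-)/2$,
$$\mathbb E\|M_\tau\|\le\sigma\,w(T).$$
By Cauchy–Schwarz,
$$\mathbb E\big[\|M_H\|\mathbf 1_{\tau<H}\big]\le\operatorname{rad}T\cdot\sqrt{kn}\cdot n^{-1/2}\le\sqrt{\pi k/2}\;w(T).$$
Finally, $\sum_iX_i$ has the law of $M_H+\sum_i\varphi^i_H(Y_0^i)$, and the last sum tends to $0$ in $L_2$ as $H\to\infty$. Therefore
$$\mathbb E\Big\|\sum_iX_i\Big\|\le\big(\sigma+\sqrt{\pi k/2}\big)w(T)\le5\sqrt{k+\log n}\;w(T).\qquad∎$$

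**Proof of Theorem 4(b).** A one-dimensional log-concave density of variance one is bounded by $1$. So $X$ satisfies $\mathrm{SB}((1-\beta)/2,\beta)$ for every $\beta\in(0,1)$. Take $\beta=1-e^{-2L}$. Apply part (a), conditionally on the signs, to the vectors $\varepsilon_iX_i$ and the body $T_r$. Then apply Corollary 3(a). ∎

**Proof of Theorem 4(c).** First let $T=B_2^{k+1}\times[-\eta,\eta]^{n-k-1}$ with $\eta$ small. Then $R_k\ge1$ surely and $w(T)\le2\sqrt k$. This settles the case $k\ge\log n$ and the case of bounded $n$.

Now let $k<\log n$ with $n$ large. Let $\xi_1,\dots,\xi_n\in\mathbb R^k$ be the columns of $\Gamma$, and put
$$J_i=\{j\ge2:\ \xi_j(i)\ge\tfrac14\log n\}.$$
Each $j\ge2$ belongs to $J_i$ independently with probability $\frac12n^{-\sqrt2/4}$. So with probability $1-o(1)$, all the $J_i$ have size at least $\sqrt n$.

Let $v_i$ be the average of the columns indexed by $J_i$. Given row $i$, each coordinate $v_i(i')$ with $i'\ne i$ is centered and has variance $1/|J_i|$. Hence
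$$\mathbb E\sum_i\mathbf 1_{|J_i|\ge\sqrt n}\sum_{i'\ne i}|v_i(i')|\le k^2n^{-1/4}=o(1).$$
Since $v_i(i)\ge\frac14\log n$, it follows that with probability $1-o(1)$,
$$\Big|\sum_ib_iv_i\Big|_1\ge\Big(\frac{\log n}4-1\Big)|b|_1\ge\frac{\log n}8\,|b|_1\qquad\text{for all }b\in\mathbb R^k.$$
In particular the $v_i$ then form a basis of $\mathbb R^k$. Also $|\xi_1|_1\le4k$ with probability at least $3/4$.

On the intersection of these events, $-\xi_1=\sum_ib_iv_i$ with $|b|_1\le\rho:=32k/\log n$. Thus $\ker\Gamma$ contains a point $(1,y)$ with $|y|_1\le\rho$. For $T=[-1,1]\times\rho B_1^{n-1}$ we obtain $R_k\ge1$ with probability at least $1/2$, whereas
$$w(T)\le1+\rho\sqrt{2\log(2n)}\lesssim\max\{1,\ k/\sqrt{\log n}\}.$$
This proves (c). ∎
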